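# A Direct Proof of the Schwarzian Criterion for Valence of Harmonic Lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given for the theorem of Chuaqui, Duren, and Osgood on uniform local univalence and bounded valence of Weierstrass–Enneper lifts. The theorem is deduced from a single estimate along hyperbolic geodesics, which is obtained by completing a square and applying Rolle's theorem. No earlier univalence criterion is used.

## §1. Introduction.

To each analytic function $f$ with nonvanishing derivative one attaches the *Schwarzian derivative*
$$
\mathcal Sf=(f''/f')'-\tfrac12(f''/f')^2 ,
$$
which is unchanged when $f$ is followed by a Möbius transformation. Nehari [11], [12] discovered that such a function is univalent in the unit disk $\mathbb D$ whenever $|\mathcal Sf(z)|\le 2p(|z|)$ and $p$ is what is now called a *Nehari function*. This means that $p$ is positive, continuous, and even on $(-1,1)$, that
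$$
m(x)=(1-x^2)^2p(x)
$$
is nonincreasing on $[0,1)$, and that every nontrivial solution of $u''+pu=0$ vanishes at most once in $(-1,1)$. The basic example is $p(x)=(1-x^2)^{-2}$. We write $\mu=\lim_{x\to1-}m(x)$.

If the factor 2 is replaced by a larger constant $C$, univalence may be lost, as Hille [10] showed. Something survives, however. B. Schwarz [13] found that points with a common image stay a definite hyperbolic distance apart. Work of Schwarz and of Gehring and Pommerenke [9] shows that the valence is finite when $C\mu<2$. Chuaqui, Duren, and Osgood [4] extended these conclusions to the lifts of harmonic mappings to minimal surfaces.

The purpose of this note is to prove their theorem by elementary calculus. Section 2 contains the statement and an account of the earlier arguments. The proof occupies Sections 3 and 4, and a final section treats sharpness.

## §2. Harmonic lifts.

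Let $f=h+\overline g$, where $h$ and $g$ are analytic in $\mathbb D$. Assume throughout that $e^\sigma=|h'|+|g'|$ has no zeros and that $g'/h'=q^2$ for some meromorphic function $q$. Then $h'q$ is analytic, since its square is $h'g'$, and the *Weierstrass–Enneper lift* of $f$ is
$$
\widetilde f(z)=\Bigl(\operatorname{Re}f(z),\ \operatorname{Im}f(z),\ 2\operatorname{Im}\int_0^z h'q\,d\zeta\Bigr).
$$
The mapping $X=\widetilde f$ has harmonic components, and the formula $X_x-iX_y=(h'+g',\,-i(h'-g'),\,-2ih'q)$ gives
$$
|X_x|=|X_y|=e^\sigma,\qquad \langle X_x,X_y\rangle=0,\qquad z=x+iy. \tag{1}
$$
Any mapping $X$ of a plane domain into $\mathbb R^n$ that has harmonic components and satisfies (1) will be called a *conformal minimal immersion* with factor $e^\sigma$. Its Gauss curvature is $K=-e^{-2\sigma}\Delta\sigma$. Following [2], we define its Schwarzian by
$$
\mathcal SX=2(\sigma_{zz}-\sigma_z^2),\qquad\text{so that}\qquad
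2\operatorname{Re}\mathcal SX=\sigma_{xx}-\sigma_{yy}-\sigma_x^2+\sigma_y^2, \tag{2}
$$
and we put $\mathcal Sf=\mathcal S\widetilde f$. For analytic $f$ this is the classical Schwarzian, the curvature vanishes, and $\widetilde f$ may be identified with $f$.

Hyperbolic distance in $\mathbb D$ is normalized by
$$
d(\alpha,\beta)=\tanh^{-1}\left|\frac{\alpha-\beta}{1-\overline\alpha\beta}\right| .
$$
A mapping is *uniformly locally univalent* if it is injective in all hyperbolic disks of some fixed radius. Its *valence* is the supremum of the number of preimages of a point. The result to be proved is Theorem 2 of [4].

**Theorem A.** *Let $f$ be a harmonic mapping as above, let $p$ be a Nehari function, and let $C=2(1+\delta^2)$ with $\delta>0$. Assume that*
$$
|\mathcal Sf(z)|+e^{2\sigma(z)}|K(\widetilde f(z))|\le C\,p(|z|),\qquad z\in\mathbb D. \tag{3}
$$
*Then the following statements hold.*

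(a) *The lift $\widetilde f$ is uniformly locally univalent.*

(b) *If $\mu=1$, then $p(x)=(1-x^2)^{-2}$, and $d(\alpha,\beta)\ge\pi/\delta$ whenever $\alpha\ne\beta$ and $\widetilde f(\alpha)=\widetilde f(\beta)$.*

(c) *If $C\mu<2$, the valence of $\widetilde f$ has a finite bound depending only on $C$ and $p$.*

For analytic $f$, this contains Theorem 1 of [4] and the separation theorem of Schwarz.

The proof in [4] passes through Ahlfors' Schwarzian for space curves [1] and the injectivity criterion of Chuaqui and Gevirtz [8], which depends on the invariance of that Schwarzian under inversions of space. Lemma 1 of [3] compares the two Schwarzians by means of the geodesic, normal, and principal curvatures on the surface. For part (c), the univalence criterion of [3] is transplanted to nearly circular subdomains by the method of [9]. A relative convexity lemma identifies $p$ when $\mu=1$.

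Later papers of the same authors contain two ideas that we borrow. In the proof of Theorem 2 of [5], they treat analytic functions with $|\mathcal Sf(z)|\le C/(1-|z|^2)$ by covering a boundary annulus with regions cut off by geodesics. They indicate that this extends to lifts by way of [8]. In [6] they study the function $|X-w|/|X_x|^{1/2}$, for a fixed point $w$, and obtain a differential inequality for it by applying Ahlfors' Schwarzian to an inverted curve (see also [7], Lemma 1). The lemma of Section 3 could be recovered by combining that argument with Lemma 1 of [3].

What is offered here is a direct derivation of that inequality from (1) and harmonicity. It dispenses with Ahlfors' Schwarzian, inversions in space, and the curvature theory of curves on surfaces. It also leads to one estimate that yields all three parts of Theorem A. To state the estimate, let
$$
M(z)=(1-|z|^2)^2\bigl(|\mathcal Sf(z)|+e^{2\sigma(z)}|K(\widetilde f(z))|\bigr).
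$$

**Theorem 1.** *If $\widetilde f(\alpha)=\widetilde f(\beta)$ for distinct points $\alpha,\beta\in\mathbb D$, then the hyperbolic segment from $\alpha$ to $\beta$ contains a point $z$ where*
$$
M(z)\ge 2\left(1+\frac{\pi^2}{d(\alpha,\beta)^2}\right). \tag{4}
$$

## §3. A differential inequality.

When $f$ is analytic, $|f-w|/|f'|^{1/2}$ is the modulus of a solution of $u''+\frac12(\mathcal Sf)u=0$, and the proof of Schwarz's theorem in [4] exploits a differential inequality for this modulus. A lift has no such linear equation at hand, but the inequality can be verified without one.

**Distance Lemma.** *Let $X$ be a conformal minimal immersion with factor $e^\sigma$. At every point where $X\neq0$, the function $v=e^{-\sigma/2}|X|$ satisfies*
$$
v_{xx}+\tfrac12\bigl(\operatorname{Re}\mathcal SX+\Delta\sigma\bigr)v\ge0 .
$$

*Proof.* The unit vector $T=e^{-\sigma}X_x$ is orthogonal to $T_x$ and $T_y$, and $\langle T,\Delta T\rangle=-|T_x|^2-|T_y|^2$. Since $e^\sigma T=X_x$ is harmonic,
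$$
0=e^{-\sigma}\langle T,\Delta(e^\sigma T)\rangle=\Delta\sigma+\sigma_x^2+\sigma_y^2-|T_x|^2-|T_y|^2 .
$$
By (1) we have $\langle T_y,X_y\rangle=e^{-\sigma}\langle X_{xy},X_y\rangle=e^\sigma\sigma_x$, so that $|T_y|\ge|\sigma_x|$. Hence
$$
|T_x|^2\le\Delta\sigma+\sigma_y^2. \tag{5}
$$

Now let $\rho=|X|$, so that $\rho\rho_x=e^\sigma\langle X,T\rangle$. This relation says that $e^\sigma X/\rho=\rho_xT+P$ with $P$ orthogonal to $T$, and consequently $|P|^2=e^{2\sigma}-\rho_x^2$. Differentiating the same relation and completing the square, we get
$$
\begin{aligned}
\rho(\rho_{xx}-\sigma_x\rho_x)&=e^{2\sigma}-\rho_x^2+e^\sigma\langle X,T_x\rangle\\
&=|P|^2+\rho\langle P,T_x\rangle\ \ge\ -\tfrac14\rho^2|T_x|^2 .
\end{aligned} \tag{6}
$$
Because $v=e^{-\sigma/2}\rho$, it follows from (6), (5), and (2) that
$$
\begin{aligned}
\frac{v_{xx}}{v}&=\frac{\rho_{xx}-\sigma_x\rho_x}{\rho}-\tfrac12\sigma_{xx}+\tfrac14\sigma_x^2\\
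&\ge-\tfrac14\bigl(\Delta\sigma+\sigma_y^2+2\sigma_{xx}-\sigma_x^2\bigr)
=-\tfrac12\bigl(\operatorname{Re}\mathcal SX+\Delta\sigma\bigr). \qquad\square
\end{aligned}
$$

## §4. Separation and valence.

Following Nehari, we apply the inequality along a geodesic. The last step of the next proof is the familiar Wronskian argument behind Sturm's comparison theorem.

*Proof of Theorem 1.* Let $b=d(\alpha,\beta)$, and let $L$ be the automorphism of $\mathbb D$ with $L(0)=\alpha$ and $L(\tanh b)=\beta$. The function $\phi(\zeta)=L(\tanh\zeta)$ maps the strip $|\operatorname{Im}\zeta|<\pi/4$ conformally onto $\mathbb D$ and carries $[0,b]$ onto the hyperbolic segment from $\alpha$ to $\beta$. Moreover,
$$
\mathcal S\phi=\mathcal S(\tanh)=-2,\qquad |\phi'(t)|=1-|\phi(t)|^2\quad\text{for real } t .
$$
The mapping $X=\widetilde f\circ\phi-\widetilde f(\alpha)$ is a conformal minimal immersion of the strip with factor $e^\tau$, where $\tau=\sigma\circ\phi+\log|\phi'|$. Differentiation of $\tau_\zeta=(\sigma_z\circ\phi)\phi'+\phi''/(2\phi')$ gives
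$$
\mathcal SX=(\mathcal Sf\circ\phi)\,\phi'^2+\mathcal S\phi,\qquad \Delta\tau=(\Delta\sigma\circ\phi)\,|\phi'|^2 .
$$
Since $|\Delta\sigma|=e^{2\sigma}|K|$, we have $\operatorname{Re}\mathcal SX+\Delta\tau\le M\circ\phi-2$ on the real axis. By the lemma, the function $v(t)=e^{-\tau(t)/2}|X(t)|$ therefore satisfies
$$
v''(t)+\bigl(\tfrac12M(\phi(t))-1\bigr)v(t)\ge0\qquad\text{wherever } v(t)>0. \tag{7}
$$

Now $v(0)=v(b)=0$, and the zero at the origin is isolated because $X_t(0)\ne0$. Let $c\le b$ be the first positive zero of $v$, and put $k=\pi/c$. On $(0,c)$ the function $v$ is smooth and positive, and $v'$ is bounded, since the derivative of $|X(t)|$ has modulus at most $e^{\tau(t)}$. Thus
$$
v'(t)\sin kt-k\,v(t)\cos kt
$$
tends to zero at both ends of the interval. By Rolle's theorem its derivative $(v''+k^2v)\sin kt$ vanishes at some point $t_0\in(0,c)$. There $v''=-k^2v$, and (7) yields
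$$
\tfrac12M(\phi(t_0))-1\ge k^2\ge\pi^2/b^2 .
$$
This is (4) with $z=\phi(t_0)$. $\square$

*Proof of Theorem A.* The hypothesis (3) says that $M(z)\le C\,m(|z|)$. In particular, $M\le Cp(0)$ throughout $\mathbb D$. By Theorem 1, distinct points with the same image under $\widetilde f$ satisfy
$$
1+\frac{\pi^2}{d(\alpha,\beta)^2}\le\tfrac12\,C\,p(0). \tag{8}
$$

(a) By (8), such points are farther apart than $s=\pi\sqrt{2/(Cp(0))}$. Hence $\widetilde f$ is injective in every hyperbolic disk of radius $s/2$.

(b) Let $u$ solve $u''+pu=0$ with $u(0)=1$ and $u'(0)=0$. This solution is even, so its zeros would occur in pairs. It is therefore positive on $(-1,1)$. The positive function $w(t)=u(\tanh t)\cosh t$ satisfies
$$
w''(t)=\bigl(1-m(\tanh t)\bigr)w(t),\qquad -\infty<t<\infty .
$$
If $\mu=1$, then $m\ge1$, and so $w$ is concave. A positive concave function on the whole line is constant, whence $m\equiv1$. Thus $p(x)=(1-x^2)^{-2}$, and (8) becomes $d(\alpha,\beta)\ge\pi/\delta$.

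(c) If $C\mu<2$, choose $r<1$ with $Cm(r)\le2$, so that $M(z)\le2$ for $|z|\ge r$. Enclose each point of the unit circle in an open Euclidean disk $U$ that misses $\{|z|\le r\}$ and whose boundary is orthogonal to the unit circle. Then $U\cap\mathbb D$ is a hyperbolic half-plane, and it contains the hyperbolic segment between any two of its points. Since $M\le2$ there, Theorem 1 shows that $\widetilde f$ is injective in $U\cap\mathbb D$.

These disks $U$, together with the open hyperbolic disks of radius $s/2$, cover the compact set $\overline{\mathbb D}$. The cover depends only on $C$ and $p$. If $N$ of its members suffice to cover $\overline{\mathbb D}$, then $\widetilde f$ takes no value more than $N$ times. $\square$

The proofs use nothing about $\widetilde f$ beyond (1) and harmonicity. Both theorems are therefore valid for conformal minimal immersions of $\mathbb D$ into $\mathbb R^n$, for every $n\ge2$.

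## §5. An example.

The constants are sharp, as Hille's function [10]
$$
f(z)=\left(\frac{1+z}{1-z}\right)^{i\delta}
$$
shows. Here $f(\tanh\zeta)=e^{2i\delta\zeta}$, and the chain rule gives $\mathcal Sf(z)=2(1+\delta^2)(1-z^2)^{-2}$. Thus $M\le2(1+\delta^2)$ in $\mathbb D$, with equality on the real axis. The function takes the value 1 at all of the points $\tanh(j\pi/\delta)$, $j\in\mathbb Z$, and consecutive ones are at hyperbolic distance $\pi/\delta$. Equality is therefore attained in (4) and in part (b) of Theorem A. Since the valence is infinite for every $\delta>0$, the number 2 in part (c) cannot be increased. A nonplanar example with equality in (b), lying on a catenoid, is given in §4 of [4].
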